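\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Qt}{Q_{p\to\Delta^+}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Neutron size and $N\to\Delta$ deformation in large $N_c$ QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation $\Qt=r_n^2/\sqrt2$ and its extension to finite momentum
transfer rest on a gluon-exchange model of the charge operator. We find
what replaces them in large $N_c$ QCD. On the two-pion cut, the
$N\to\Delta$ quadrupole and neutron charge form factors obey the known
relation multiplied by $(t+4m_\pi^2)/[4(t-2m_\pi^2)]$, with no model
assumption and no truncation of many-quark operators. The coefficient
$1/\sqrt2$ is therefore exact for the charge densities at large distance.
It is not exact for the moments. The ratio $\kappa=\sqrt2\,\Qt/r_n^2$
tends to $2/5$ for light quarks. For hyperfine mixing in any mean field
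that is increasing and concave in $r^2$ we prove the sharp bound
$0<\kappa\le2/5$, which is strict in heavy-quark QCD. No coefficient
independent of the quark mass can thus relate the two moments at
$N_c=\infty$.
\end{abstract}

\section{Introduction}

The neutron charge radius and the $p\to\Delta^+$ quadrupole moment are
defined by expanding the charge density $\rho$ at low momentum. In the
Breit frame, with $\mathbf q=q\hat z$ and $J_z=1/2$ for all states,
\begin{equation}
\begin{split}
\av{n|\rho(q)|n}&=G_E^n=-\frac{q^2}{6}\,r_n^2+\cdots,\\
\av{\Delta^+|\rho(q)|p}&=-\frac{q^2}{6}\,G_{C2}=-\frac{q^2}{6}\,\Qt+\cdots .
\end{split}
\end{equation}
We write the corresponding spatial densities as $\rho_n(r)$ and
$\rho_2(r)P_2(\cos\theta)$, so that
\begin{equation}\label{mom}
r_n^2=\int d^3x\,r^2\rho_n,\qquad
\Qt=\frac25\int d^3x\,r^2\rho_2,\qquad
\kappa\equiv\frac{\sqrt2\,\Qt}{r_n^2}.
\end{equation}

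In a quark model with exchange currents~\cite{BHF}, generalized to $N_c$
colors, Buchmann~\cite{Buc} obtained
\begin{equation}\label{old}
\kappa=1,\qquad G_{C2}=\frac{3\sqrt2}{t}\,G_E^n\qquad(t=-q^2)
\end{equation}
for $N_c=3$ and $N_c\to\infty$. The most general derivation~\cite{BHL}
includes three-quark operators. It still assumes that gluon exchange fixes
the ratio of the spin-scalar and spin-tensor terms in $\rho$.
Equation~(\ref{old}) has since been used as a large $N_c$ relation to
predict $N\to\Delta$ form factors~\cite{PV,Ram} and to extract $r_n^2$
from data~\cite{Atac}.

Soliton models behave differently. The Skyrme model ties $\Qt$ to the
isovector charge radius~\cite{WW}, whereas the chiral quark soliton model
does not~\cite{WCG}. The pion loops for the separate form factors are
known~\cite{loops}, and Cohen~\cite{Coh} showed that they strongly modify
large $N_c$ relations unless $M_\Delta-M_N\ll m_\pi$. Model-independent
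long-distance results exist for the elastic nucleon form
factors~\cite{CK,GW}, and we take from that work the idea of comparing
tails. The two-pion cut of the transition has been studied at
$N_c=3$~\cite{Aung}.

Our main results are the QCD relations (\ref{cut}) and (\ref{local}) and
the bound (\ref{bound}). To our knowledge they have not been derived
before.

\section{Large $N_c$ Baryons}

We take two degenerate flavors with charges $e_{u,d}=1/(2N_c)\pm1/2$, as
in Ref.~\cite{BHL}. The following standard properties of large $N_c$ QCD
are our input for light quarks.

(i) The lowest baryons form a tower with $I=J$, mass $M=O(N_c)$ and
rotational energy $\Delta\,\mathbf J^2/3$, where
$\Delta=M_\Delta-M_N=O(1/N_c)$. At fixed $m_\pi$, all other states lie
higher by $O(N_c^0)$~\cite{Wit,DJM}.

(ii) The pion vertex within the tower is $3gX^{ia}k^i$, with relative
corrections $O(1/N_c^2)$~\cite{DJM}. Here $g=g_{\pi NN}/2M=O(\sqrt{N_c})$.
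The operators $X^{ia}=\lim N_c^{-1}\sum\sigma^i\tau^a$ commute with each
other and satisfy $X^{ia}J^i=I^a$. Between nucleon states
$X^{ia}=\sigma^i\tau^a/3$, and $\av{\Delta^+|X^{z3}|p}=\sqrt2/3$.

(iii) At fixed pion energy $\omega\ne0$, the amplitude for
$\pi B\to\pi B'$ is $O(N_c^0)$. To this order it depends on spin and
flavor only through $X$. Functions of $X$ contain only tensors of equal
spin and isospin rank, which is the $I_t=J_t$ rule~\cite{MM}.

A selection rule follows. An isovector function of $X$ has spin one. It
could enter $\rho(\mathbf q)$ only when contracted with an axial vector,
and in the Breit frame none can be formed from $\mathbf q$. Hence
\emph{terms that depend on $X$ alone do not contribute to the isovector
charge density.}

\section{Pion Cloud Charge Densities}

We first evaluate the triangle graph, in which the photon couples to a
pion, for static baryons and any $\Delta<m_\pi$. Let
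$y_\mu=e^{-\mu r}/4\pi r$, and let primes denote $\partial_r$. The pion
propagator in Euclidean time is
\begin{equation}
D(r,\tau)=\int\frac{dE}{2\pi}\,e^{iE\tau}\,y_{\sqrt{m_\pi^2+E^2}}(r).
\end{equation}
The pion charge density is $i\epsilon^{ab3}\pi^a\partial_\tau\pi^b$. We
attach both fields to the baryon and integrate once by parts. On the $z$
axis this gives
\begin{align}
\av{B'|\rho(r\hat z)|B}&=9g^2\int d\tau_1d\tau_2\,
D'(r,\tau_1)\,D'(r,\tau_2)\,\partial_{\tau_2}K,\label{tri}\\
K&=i\epsilon^{ab3}\av{B'|\,{\rm T}\,X^{za}(\tau_1)X^{zb}(\tau_2)\,|B}.
\end{align}

For an initial nucleon the intermediate state is $N$ or $\Delta$. Since
the $X$'s commute, the two states have opposite weights $A$ and $-A$ in
$K$. The nucleon component of $X^{zb}|N\rangle$ is
$\frac23I^b|N\rangle$, and $[I^a,X^{zb}]=i\epsilon^{abc}X^{zc}$ implies
\begin{equation}
i\epsilon^{ab3}X^{za}I^b=\tfrac12[\mathbf I^2,X^{z3}]-X^{z3}.
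\end{equation}
Therefore
\begin{equation}
A_n=-\tfrac23\av{n|X^{z3}|n}=\tfrac29,\qquad
A_{p\to\Delta^+}=\tfrac13\av{\Delta^+|X^{z3}|p}=\tfrac{\sqrt2}{9}.
\end{equation}
Their ratio is $1/\sqrt2$, here a consequence of spin-flavor symmetry
alone. Since $K$ is odd under $\tau_1\leftrightarrow\tau_2$, we have for
both time orderings
\begin{equation}
K_n=\tfrac29\,{\rm sgn}(\tau_1-\tau_2)\bigl(1-e^{-\Delta|\tau_1-\tau_2|}\bigr),
\quad
K_{p\to\Delta^+}=\tfrac{\sqrt2}{9}\bigl(e^{\Delta\tau_1}-e^{\Delta\tau_2}\bigr).
\end{equation}
Inserting these in Eq.~(\ref{tri}) yields
\begin{equation}\label{dens}
\begin{split}
\rho_n&=-2g^2\Delta\int_{-\infty}^{\infty}\frac{dE}{\pi}\,
\frac{\Delta}{E^2+\Delta^2}\,\Bigl(y'_{\sqrt{m_\pi^2+E^2}}\Bigr)^2,\\
\sqrt2\,\rho_2&=-2g^2\Delta\;y'_{m_\pi}\,y'_{\sqrt{m_\pi^2-\Delta^2}}\,.
\end{split}
\end{equation}
For $N_c\to\infty$ at fixed $m_\pi$ the product $g^2\Delta$ stays finite.
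With $y\equiv y_{m_\pi}$ the two densities become
\begin{equation}\label{tail}
\rho_n=\sqrt2\,\rho_2=-2g^2\Delta\,y'^{\,2}.
\end{equation}
As a check, set $m_\pi=0$ and $g=g_A/2f_\pi$. The isovector density
$-2\rho_n$ is then $g_A^2\Delta/(16\pi^2f_\pi^2r^4)$, as found in
Ref.~\cite{CK}.

\section{Relation Between Form Factors}

Let the quark mass have any value with $2m_\pi<m_\rho$, and take
$N_c\to\infty$ at fixed $t$ in the range
\begin{equation}\label{range}
4m_\pi^2<t<\min(9m_\pi^2,m_\rho^2).
\end{equation}
Only the two-pion state contributes to $t$-channel unitarity there. The
absorptive part of $\av{B'|\rho|B}$ is $F_\pi^*(t)$ times a phase-space
integral of $\omega T$~\cite{FF}. Here $T$ is the isovector
$\pi B\to\pi B'$ amplitude, and the mean pion energy $\omega$ runs over
the imaginary interval $|\omega|^2\le t/4-m_\pi^2$. The pion form factor
$F_\pi$ is real and $O(N_c^0)$.

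The interval contains $\omega=0$, where (iii) does not apply. We
therefore write $T=T_B+T_R$. The part $T_B$ consists of the direct and
crossed $N$ and $\Delta$ pole graphs, with vertices $3gX^{ia}k^i$ and
exact baryon energies.

We first show that $T_R$ drops out. At fixed $\omega\neq0$, expand $T_B$
in baryon energy differences. The $O(N_c)$ term is the commutator of two
vertices and vanishes. The $O(N_c^0)$ term is their double commutator with
$\Delta\,\mathbf J^2/3+\mathbf P^2/2M$, which no longer contains
$\mathbf J$ or $\mathbf P$. Together with (iii) this gives
\begin{equation}\label{TR}
T_R=(\text{function of }X)+O(1/N_c).
\end{equation}

By (ii), the residues of $T_R$ at the baryon poles are
$g^2\,O(1/N_c^2)=O(1/N_c)$. This estimate includes relativistic vertex
corrections, because $\omega$ and the baryon velocities are both
$O(1/N_c)$ at the poles. Such pole terms contribute only $O(1/N_c)$,
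since $\omega/(\omega-\delta)$ is bounded for imaginary $\omega$ and real
$\delta$. Once they are subtracted, (i) makes $T_R$ analytic in a disc
around $\omega=0$ whose radius is independent of $N_c$. Cauchy's formula
carries Eq.~(\ref{TR}) from the rim to the whole disc. The selection rule
then removes the $O(N_c^0)$ part of $T_R$.

The part $T_B$ gives $F_\pi$ times the absorptive part of the triangle
graph, now with recoil. For $\Delta=0$ this graph depends on $X$ alone,
whatever the value of $M$, and the selection rule removes it. Recoil thus
first enters at order $g^2\Delta/M=O(1/N_c)$. The complete absorptive
parts are therefore $F_\pi$ times those of the Fourier transforms of
Eq.~(\ref{tail}).

To compute them, note that $\nabla^2y=m_\pi^2y$ implies, for $r>0$,
\begin{equation}\label{ids}
|\nabla y|^2=\bigl(\tfrac12\nabla^2-m_\pi^2\bigr)y^2,\qquad
\partial_k(\partial_ky\,\partial_ly)=\tfrac14\,\partial_l\nabla^2y^2 .
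\end{equation}
The behavior near $r=0$ does not affect absorptive parts. The transform
of $y^2$ is $\arctan(q/2m_\pi)/4\pi q$, with imaginary part $1/(8\sqrt t)$
on the cut. For $\mathbf q\parallel\hat z$, Eq.~(\ref{ids}) multiplies
this by $(t-2m_\pi^2)/2$ for $|\nabla y|^2$ and by $t/4$ for
$(\partial_zy)^2$. For
$y'^{\,2}P_2=\frac12[3(\partial_zy)^2-|\nabla y|^2]$ the factor is then
$(t+4m_\pi^2)/8$. Hence
\begin{equation}
\begin{split}
{\rm Im}\,G_E^n&=-\frac{g^2\Delta}{8\sqrt t}\,(t-2m_\pi^2)\,F_\pi(t),\\
\frac{t}{3\sqrt2}\,{\rm Im}\,G_{C2}&=-\frac{g^2\Delta}{32\sqrt t}\,(t+4m_\pi^2)\,F_\pi(t).
\end{split}
\end{equation}
All couplings cancel in the ratio. Throughout the range (\ref{range}),
\begin{equation}\label{cut}
\boxed{\;{\rm Im}\,G_{C2}(t)=\frac{3\sqrt2}{t}\;
\frac{t+4m_\pi^2}{4\,(t-2m_\pi^2)}\;{\rm Im}\,G_E^n(t)\;}
\end{equation}
up to $O(1/N_c)$ corrections. Neither a quark model nor an expansion in
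$m_\pi$ has been used.

The new factor equals one at threshold, where Eq.~(\ref{old}) is thus
recovered from QCD. It is smaller than one above threshold. By
analyticity, the form factor relation in Eq.~(\ref{old}) cannot hold
exactly on any interval of $q^2$.

The threshold region controls large distances. There $F_\pi(t)$ acts on
Eq.~(\ref{tail}) as $F_\pi(\nabla^2)$, expanded about $4m_\pi^2$. Each
factor $\nabla^2-4m_\pi^2$ costs one power of $1/r$, and on the quadrupole
density $\nabla^2$ contains an additional $-6/r^2$. For
$F_\pi(4m_\pi^2)\ne0$, and with $N_c\to\infty$ taken first, we obtain
\begin{equation}\label{local}
\rho_2(r)=\frac{1}{\sqrt2}\,\rho_n(r)
\left[1-\frac{6}{r^2}\,\frac{d\ln F_\pi}{dt}\bigg|_{t=4m_\pi^2}+O(r^{-3})\right].
\end{equation}
In the Skyrme model the leading term reflects the hedgehog form of the
pion field. Equation~(\ref{local}) establishes it in QCD, together with
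its first correction.

\section{Size and Shape from Hyperfine Mixing}

We now turn to the regime in which gluon exchange is a controlled
approximation. The quark Hamiltonian is~\cite{DGG}
\begin{equation}\label{H}
H=\sum_i\frac{\mathbf p_i^2}{2m_q}+\frac1{N_c}\sum_{i<j}
\Bigl[v(r_{ij})+\frac{\sigma_i^k\sigma_j^l}{4m_q^2}
(\delta^{kl}\nabla^2-\partial^k\partial^l)\,v_g(r_{ij})\Bigr]+\cdots,
\end{equation}
where $v_g=-\lambda/r$ and $\lambda=(N_c+1)\alpha_s/2$. For heavy quarks
$v=v_g$, but we also allow a confining term. We calculate
$\sum_ie_i\,o(\mathbf x_i)$, with $o=r^2$ or $o=2r^2P_2$, to first order in
the $1/m_q^2$ terms. Of the terms not shown, the spin-orbit force is an
orbital vector and cannot induce moments of rank 0 or 2 in an $S$ state.
The spin-independent terms give moments proportional to the total charge.

\subsection*{The two moments}

By permutation symmetry, the response of $o(\mathbf x_m)$ to the hyperfine
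force between quarks $i$ and $j$ takes two values: $R_2^{kl}$ if
$m\in\{i,j\}$, and $R_3^{kl}$ otherwise. The induced operator is
\begin{equation}
(R_2-R_3)^{kl}\sum_{i\ne j}e_i\sigma_i^k\sigma_j^l
+R_3^{kl}\Bigl(\sum_me_m\Bigr)\sum_{i<j}\sigma_i^k\sigma_j^l .
\end{equation}
The last term vanishes for the neutron and cannot change isospin, so it
contributes to neither observable. At large $N_c$ the first sum is
$N_cS^{kl}$, with $S^{kl}$ the symmetrized product $X^{k3}J^l$. From (ii),
$\av{n|S^{kk}|n}=-1/2$ and $\av{\Delta^+|S^{zz}|p}=\sqrt2/6$.

In the same limit the quarks move independently in the Hartree
potential~\cite{Wit}. Let $\psi$ be the spherical ground state of the
one-quark Hamiltonian $H_1$, with energy $\epsilon$. We define
\begin{equation}
\nu=\psi^2,\quad U=v*\nu,\quad U_g=v_g*\nu,\quad
h=\frac{U_g'}{r},\quad \beta=-\frac{\nu'}{r\nu},
\end{equation}
and write $\av{\cdot}$ for the average with weight $\nu$. Then
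$N_cR_3\to0$ and
$N_cR_2^{kl}\to-2\av{\psi|(o-\av{o})(H_1-\epsilon)^{-1}W^{kl}|\psi}$. The
inverse is taken orthogonally to $\psi$, and
\begin{equation}
4m_q^2\,W^{kl}=\tfrac23\,\delta^{kl}\,\nabla^2U_g
-rh'\bigl(\hat r^k\hat r^l-\tfrac13\delta^{kl}\bigr).
\end{equation}

Following Dalgarno and Lewis~\cite{DL}, we use
$2m_q(H_1-\epsilon)(\psi\phi)=\psi\,(-\nabla^2+\beta r\partial_r)\phi$.
The monopole response is then $\phi=f(r)$ and the quadrupole response is
$\phi=2r^2u(r)P_2$, where
\begin{align}
-f''-\frac2rf'+\beta rf'&=r^2-\av{r^2},\qquad\av f=0,\label{f}\\
Lu\equiv-\frac{(r^6\nu u')'}{r^6\nu}+2\beta u&=1.\label{u}
\end{align}
To compare the two responses we introduce a function $w$ by
\begin{equation}\label{w}
r^5\nu\,w=\int_0^rs^3(\nu f)'\,ds=r^3\nu f-3\int_0^rs^2\nu f\,ds .
\end{equation}
The angular averages give
\begin{equation}\label{both}
r_n^2=\frac{\av{f\,\nabla^2U_g}}{3m_q}=\frac{\av{r^3h'\,w}}{3m_q},\qquad
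\sqrt2\,\Qt=\frac25\,\frac{\av{r^3h'\,u}}{3m_q}.
\end{equation}
For the second form of $r_n^2$ we used $r^2\nabla^2U_g=(r^3h)'$ and
integrated twice by parts. Boundary terms vanish here and below, because
all functions are regular at $r=0$ and $\nu$ decays at least
exponentially.

\subsection*{Comparison of the responses}

Assume that $U'/r$ is positive and nonincreasing, that is, that $U$ is
increasing and concave in $r^2$. We prove in four steps that
\begin{equation}\label{uw}
0\le u(r)\le w(r)\qquad\text{for all }r.
\end{equation}
The first step is of the kind used in level-ordering
theorems~\cite{GM}.

(a) \emph{We have $\beta>0$ and $\beta'\le0$.} The derivative
$(r^2\psi')'=2m_qr^2(U-\epsilon)\psi$ changes sign once, from negative to
positive, and $r^2\psi'$ vanishes at both ends. Hence $\psi'<0$ and
$\beta>0$. The Schr\"odinger equation reads
$\beta^2r^2/4-(3\beta+r\beta')/2=2m_q(U-\epsilon)$. Differentiating it
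gives
\begin{equation}
(r^4\nu\beta')'=r^4\nu\,\bigl[\beta^2-4m_qU'/r\bigr].
\end{equation}
The function $r^4\nu\beta'$ vanishes at $0$ and $\infty$. Suppose it is
positive on some maximal interval. The bracket is increasing on that
interval. It must be positive at points arbitrarily close to the left
end, and so it is positive throughout. Then $r^4\nu\beta'$ cannot return
to zero, which is a contradiction.

(b) \emph{We have $f'\ge\av{r^2}r/3$.} The function
$C=r^2\nu\,(f'-\av{r^2}r/3)$ vanishes at $0$ and $\infty$. By
Eq.~(\ref{f}),
\begin{equation}
C'=r^4\nu\,\bigl[\beta\av{r^2}/3-1\bigr].
\end{equation}
By (a) the bracket can change sign only from positive to negative, so
$C\ge0$. In particular $f$ is increasing. Since $\av f=0$, the last
integral in Eq.~(\ref{w}) is negative, and hence $r^2w-f>0$.

(c) \emph{We have $Lw\ge1$.} Differentiating Eq.~(\ref{w}) gives
\begin{equation}
5w+rw'=f'/r+\beta\,(r^2w-f).
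\end{equation}
A second differentiation gives
$rLw=-(f'/r)'+\beta f'-\beta'(r^2w-f)$. Eliminating $f''$ with
Eq.~(\ref{f}), we find
\begin{equation}\label{Lw}
Lw=1+\frac{3}{r^3}\Bigl(f'-\frac{\av{r^2}\,r}{3}\Bigr)
-\frac{\beta'}{r}\,(r^2w-f).
\end{equation}
Both additional terms are nonnegative by (a) and (b). They vanish
identically if and only if $\beta$ is constant, which means that $U$ is
harmonic.

(d) \emph{If $L\phi\ge0$, then $\phi\ge0$.} Multiply by
$r^6\nu\min(\phi,0)$ and integrate. This gives
$\int_{\phi<0}r^6\nu\,(\phi'^2+2\beta\phi^2)\,dr\le0$, so $\phi$ is
nowhere negative. The choices $\phi=u$ and $\phi=w-u$ prove
Eq.~(\ref{uw}). They also show that $w\equiv u$ precisely when $U$ is
harmonic.

The assumption on $U$ holds for $v=-\lambda/r+br$ with any $b\ge0$.
Indeed, $3U'/r$ is the mean of
$\nabla^2U=4\pi\lambda\nu+2b\,\nu*r^{-1}$ over the ball of radius $r$. It
is positive, so $\nu$ is strictly decreasing by the first part of (a).
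Then $\nabla^2U$ decreases, and so does its mean. In the same way,
$\nabla^2U_g=4\pi\lambda\nu$ gives $h'<0$ for all $r>0$ whenever $U$ is
increasing.

\section{Relations Between Charge Radii and Quadrupole Moments}

\subsection*{Quark models and heavy quarks}

Since $h'<0$ and $u\not\equiv0$, Eqs.~(\ref{both}) and (\ref{uw}) show
that hyperfine mixing makes both moments negative, with
\begin{equation}\label{bound}
\boxed{\;0<\kappa\le\frac25\;}
\end{equation}
for every mean field that is increasing and concave in $r^2$. Equality
holds if and only if the mean field is harmonic. The factor $2/5$ is
familiar from oscillator calculations at $N_c=3$~\cite{IKK}.
Equation~(\ref{bound}) identifies it as the maximum over this class of
potentials.

Mixing is of the same order in $\alpha_s$ as the exchange charge operator
of Ref.~\cite{BHF}, which by itself has $\kappa=1$. Let $r^2_{\rm mix}$ be
the part of $r_n^2$ given by Eq.~(\ref{both}). When both effects are
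included, the first relation in Eq.~(\ref{old}) is replaced by
\begin{equation}
\tfrac35\,|r^2_{\rm mix}|\;\le\;\sqrt2\,\Qt-r_n^2\;<\;|r^2_{\rm mix}| .
\end{equation}

In QCD with $m_q\to\infty$, the baryon is a Coulombic system of size
$1/(m_q\lambda)$, and $\lambda\to0$ by asymptotic freedom. The Hartree
equation is then Choquard's equation, whose ground state is spherical and
unique up to translation and phase~\cite{Lieb}. The moments (\ref{both})
are of order $1/m_q^2$, and their ratio is a pure number $\kappa_\infty$.

No other term competes with them. The Darwin term in $\rho$ gives a
radius proportional to the total charge, and the spin-orbit term vanishes
in an $S$ state. The exchange charge contributes
$\lambda\av{1/r}/m_q^3\sim\lambda^2/m_q^2$. Radiative and higher
relativistic corrections also carry extra powers of $\lambda$. Because the
Coulomb mean field is not harmonic,
\begin{equation}\label{heavy}
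\lim_{m_q\to\infty}\,\lim_{N_c\to\infty}\kappa=\kappa_\infty,\qquad
0<\kappa_\infty<\frac25 .
\end{equation}

\subsection*{Light quarks}

The moments (\ref{mom}) of the densities (\ref{dens}) follow from
\begin{equation}
\int d^3x\;r^2\,y'_a\,y'_b=\frac{a^2+3ab+b^2}{2\pi(a+b)^3}.
\end{equation}
With $x=\Delta/m_\pi$ and $s=\sqrt{1-x^2}$, they are
\begin{equation}\label{loop}
r_n^2=-\frac{5g^2}{4\pi^2}\,\frac{x\arccos x}{s},\qquad
\sqrt2\,\Qt=-\frac{2g^2}{5\pi}\,\frac{x\,(1+3s+s^2)}{(1+s)^3}.
\end{equation}
These are the usual one-loop terms~\cite{loops,Coh}, evaluated with large
$N_c$ couplings and with $\Qt$ taken at $\mathbf q=0$.

If $N_c\to\infty$ first, both moments grow as $1/m_\pi$ in the chiral
limit. All other contributions stay finite, since by chiral power
counting their densities fall at least as fast as $r^{-6}$.

The same terms dominate if $N_c\to\infty$ at fixed $x$, where they are
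$O(N_c)$. Short-distance terms are $O(N_c^0)$, as they are at fixed
$m_\pi$. Each further loop costs at most $g^2m_\pi^2=O(1/N_c)$, up to
logarithms. In either limit,
\begin{equation}\label{kx}
\kappa=\frac{8\pi}{25}\;\frac{s}{\arccos x}\;\frac{1+3s+s^2}{(1+s)^3},
\qquad0\le x<1 .
\end{equation}
Both $s$-dependent factors decrease with $s$. Thus $\kappa$ rises
monotonically from $2/5$ at $x=0$ to $8\pi/25\simeq1.005$ at the threshold
for $\Delta\to N\pi$.

\subsection*{Absence of a universal coefficient}

At $N_c=\infty$, the ratio $\kappa$ tends to $2/5$ for light quarks and to
a strictly smaller positive number for heavy quarks. In both limits
Eq.~(\ref{old}) overestimates $|\Qt|$ by a factor of at least $5/2$.

More generally, large $N_c$ QCD obeys no relation
$\Qt=c_1r_n^2+c_2r_p^2$ with coefficients independent of the quark mass.
For heavy quarks $r_p^2\sim1/(m_q\lambda)^2$ dominates the other two
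moments, which forces $c_2=0$. Equations~(\ref{heavy}) and (\ref{kx}) then
require two different values of $c_1$.

\section{Summary}

Large $N_c$ QCD does connect the neutron charge distribution with the
$N\to\Delta$ deformation. The connection is Eq.~(\ref{cut}) on the
two-pion cut and Eq.~(\ref{local}) at large distance, where the quark
model coefficient $1/\sqrt2$ becomes exact. For the moments the
coefficient depends on the quark mass. It is given by Eq.~(\ref{kx}) for
light quarks and bounded by Eq.~(\ref{heavy}) for heavy quarks.

These results hold at leading order in $1/N_c$. In nature $x\simeq2$, so
the $\Delta$ is unstable and the continuation of Eq.~(\ref{kx}) is
complex. The omitted terms also need not be small at $N_c=3$. We therefore
neither explain nor dispute the empirical success of Eq.~(\ref{old}).
However, its error cannot be estimated by counting powers of $1/N_c$,
because it is already violated at order $N_c^0$.

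\begin{thebibliography}{99}

\bibitem{BHF} A. J. Buchmann, E. Hern\'andez and A. Faessler,
Phys. Rev. C {\bf 55}, 448 (1997).

\bibitem{Buc} A. J. Buchmann, \emph{Size and shape of baryons in a large
$N_c$ quark model}, hep-ph/0301031.

\bibitem{BHL} A. J. Buchmann, J. A. Hester and R. F. Lebed,
Phys. Rev. D {\bf 66}, 056002 (2002).

\bibitem{PV} A. J. Buchmann, Phys. Rev. Lett. {\bf 93}, 212301 (2004);
V. Pascalutsa and M. Vanderhaeghen, arXiv:0711.0147.

\bibitem{Ram} G. Ramalho, arXiv:1606.03042; arXiv:1710.10527.

\bibitem{Atac} H. Atac \emph{et al.}, arXiv:2103.10840.

\bibitem{WW} A. Wirzba and W. Weise, Phys. Lett. B {\bf 188}, 6 (1987).

\bibitem{WCG} T. Watabe, Chr. V. Christov and K. Goeke, hep-ph/9502244.

\bibitem{loops} M. N. Butler, M. J. Savage and R. P. Springer,
Phys. Lett. B {\bf 304}, 353 (1993);
V. Bernard, H. W. Fearing, T. R. Hemmert and U.-G. Mei{\ss}ner,
Nucl. Phys. A {\bf 635}, 121 (1998);
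G. C. Gellas, T. R. Hemmert, C. N. Ktorides and G. I. Poulis,
Phys. Rev. D {\bf 60}, 054022 (1999).

\bibitem{Coh} T. D. Cohen, hep-ph/0210278.

\bibitem{CK} A. Cherman, T. D. Cohen and M. Nielsen,
Phys. Rev. Lett. {\bf 103}, 022001 (2009);
T. D. Cohen and V. Krej\v{c}i\v{r}\'{\i}k, arXiv:1201.5389.

\bibitem{GW} C. Granados and C. Weiss, JHEP {\bf 01}, 092 (2014).

\bibitem{Aung} M. M. Aung, S. Leupold, E. Perotti and Y. Yan,
arXiv:2401.17756.

\bibitem{Wit} E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979).

\bibitem{DJM} J.-L. Gervais and B. Sakita, Phys. Rev. Lett. {\bf 52}, 87
(1984); R. F. Dashen, E. Jenkins and A. V. Manohar,
Phys. Rev. D {\bf 49}, 4713 (1994).

\bibitem{MM} M. P. Mattis and M. Mukerjee, Phys. Rev. Lett. {\bf 61}, 1344
(1988); D. B. Kaplan and A. V. Manohar, Phys. Rev. C {\bf 56}, 76 (1997).

\bibitem{FF} W. R. Frazer and J. R. Fulco, Phys. Rev. {\bf 117}, 1609
(1960).

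\bibitem{DGG} A. De R\'ujula, H. Georgi and S. L. Glashow,
Phys. Rev. D {\bf 12}, 147 (1975).

\bibitem{DL} A. Dalgarno and J. T. Lewis, Proc. Roy. Soc. A {\bf 233}, 70
(1955).

\bibitem{GM} H. Grosse and A. Martin, \emph{Particle Physics and the
Schr\"odinger Equation} (Cambridge University Press, 1997).

\bibitem{IKK} N. Isgur, G. Karl and R. Koniuk, Phys. Rev. D {\bf 25}, 2394
(1982).

\bibitem{Lieb} E. H. Lieb, Stud. Appl. Math. {\bf 57}, 93 (1977).

\end{thebibliography}

\end{document}
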